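\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\tb}{\overline{\tau}}

\title{From rigid particles to a density-dependent shear thickening fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive the density-dependent equations of an incompressible power-law fluid with $p>3$ from the three-dimensional dynamics of a homogeneous fluid containing many freely moving rigid bodies. The bodies have bounded total mass and arbitrary shapes and positions, and they may collide. The only geometric assumption on them is that the sum of their diameters tends to zero. The convergence is global in time and holds for large data. The limit stress is identified when the limit density belongs to $L^{p'}$, and for every finite measure when $p>6$. In particular, a cloud of vanishing mass is negligible, which was known for bodies exponentially small in their number. A chain of rings shows that the assumption on the diameters is sharp.
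\end{abstract}

\section{Introduction}

Fluids that carry many small solid particles appear in sedimentation, in sprays and in industrial slurries. They can be described body by body, or by continuum equations that retain only the distribution of the particles. A basic problem is to pass rigorously from the first description to the second. Most results simplify the dynamics: the positions and velocities of the particles are prescribed \cite{DGR}, or inertia is neglected and the particles are well separated \cite{Ho,Me}. For the full Navier--Stokes--Newton system, the limit of one shrinking body was studied in \cite{LT,HI}. Clouds were shown to have no effect on the flow in \cite{FRZ1}, for a number of bodies logarithmic in their inverse size, and more recently in \cite{BFRZ2}, for clusters of balls. Separated balls that are too heavy to move appreciably produce a Brinkman force \cite{BFRZ1}.

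We study this problem for a shear thickening fluid of unit density in a container $\Omega\subset\R^3$. Outside the bodies $S_1(t),\dots,S_N(t)$ its velocity solves
\begin{equation}\label{fluid}
\partial_t u+(u\cdot\nabla)u+\nabla\pi-\di\tau(Du)=g,\qquad \di u=0.
\end{equation}
Here $Du$ is the symmetric gradient, $\tau(\xi)$ grows like $|\xi|^{p-1}$, and $g$ is a force per unit mass. The fluid adheres to the bodies and to the wall. Each body obeys Newton's laws under the force $g$ and the stress exerted on its surface.

The closest earlier result is due to Feireisl, Roy and Zarnescu \cite{FRZ2}. For a large class of non-Newtonian fluids they proved that $N$ bodies of diameters $r_i$ are negligible as $N\to\infty$ if $\sum_i r_i^3\approx A^{-N}$ for a suitable $A>1$. To our knowledge two questions have remained open. How large may the bodies really be? And which equations describe the mixture when the cloud carries a positive fraction of the mass?

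We answer these questions for $p>3$. The right condition is
\begin{equation}\label{size}
\sum_{i=1}^N \diam S_i\longrightarrow 0,
\end{equation}
that is, $Nr\to0$ for bodies of equal size $r$. Theorem \ref{main} shows that under \eqref{size} the cloud acts on the fluid only through its mass. The limit system is
\begin{equation}\label{lim}
\left\{
\begin{array}{rcl}
\partial_t\rho+\di(\rho u)&=&0,\\
\partial_t(\rho u)+\di(\rho u\otimes u)+\nabla\pi-\di\tau(Du)&=&\rho g,\\
\di u&=&0,
\end{array}
\right.
\end{equation}
where $\rho-1$ is the mass distribution of the cloud. We need no separation of the bodies, no smallness of the data and no smoothness of the limit solution. Theorem \ref{sharp} shows that the conclusion can fail if the sum in \eqref{size} is only bounded by a small constant.

The difference from the Newtonian case is as follows. The Stokes drag on a body is proportional to its size, so under \eqref{size} a Newtonian fluid is too weak to carry a heavy cloud. For $p>3$ the velocity is continuous and even a point mass is dragged along. Our starting point is the way Mucha, Peszek and Pokorn\'y \cite{MPP} treat a kinetic flocking model in such a fluid. They control all particle velocities at once by $\int\|u\|_\infty\,dt$. In their large-time analysis for $p>3$ they bound the oscillation of $u$ by the dissipation, so that only the total mass of the particles matters and their concentration does not. We apply this idea to rigid bodies.

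To use it we need solenoidal test functions that are rigid on all the bodies, and whose time derivative is bounded by the largest speed of a body, independently of $N$. In \cite{FRZ1} the speeds are also estimated through the dissipation, and test functions are made constant on one body after another, at a cost exponential in $N$. We instead decompose test functions into rotations with a radial profile. Such a field is rigid wherever its profile is flat, so the construction becomes one-dimensional, and a running maximum flattens the profile on all the bodies simultaneously.

Section 2 contains the definitions and the statements. Theorem \ref{main} is proved in Section 3 and Theorem \ref{sharp} in Section 4. Three auxiliary lemmas are collected in the Appendix.

\section{Preliminaries}

Throughout, $\Omega\subset\R^3$ is a smooth, bounded, simply connected domain, $T>0$, $g\in C(\Ob;\R^3)$, and
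\[
p>3,\qquad p'=\frac p{p-1},\qquad \alpha=1-\frac3p .
\]
The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. An integrable function is identified with the corresponding measure on $\Ob$. Constants $C$ may change from line to line, but never depend on the number, shapes or positions of the bodies.

The stress $\tau:\R^{3\times3}_{\rm sym}\to\R^{3\times3}_{\rm sym}$ is continuous, $\tau(0)=0$, and for some $c_1,c_2>0$ and $\nu\ge0$,
\begin{equation}\label{tau}
(\tau(\xi)-\tau(\xi')):(\xi-\xi')\ge c_1|\xi-\xi'|^p+\nu|\xi-\xi'|^2,\qquad |\tau(\xi)|\le c_2(1+|\xi|)^{p-1}.
\end{equation}
The model case is $\tau(\xi)=(\nu+|\xi|^{p-2})\xi$.

Let $\cV$ be the space of solenoidal fields in $C_c^\infty(\Omega;\R^3)$. Its closure in $W^{1,p}_0(\Omega)$ is denoted by $V$ and consists of all solenoidal elements of that space. We put $\|u\|_V=\|Du\|_p$ and extend elements of $V$ by zero. The inequalities of Korn and Morrey, and the compactness of the embedding $V\subset C(\Ob)$, give
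\begin{equation}\label{emb}
\|u\|_{C^\alpha(\Ob)}\le C\|u\|_V,\qquad \|u\|_\infty\le\kappa\|u\|_V+C(\kappa)\|u\|_2\quad\text{for every }\kappa>0.
\end{equation}
Since $\Omega$ is simply connected, Poincar\'e duality gives $H^2_c(\Omega)=0$. In other words,
\begin{equation}\label{derham}
\cV=\{\curl\psi:\ \psi\in C_c^\infty(\Omega;\R^3)\}.
\end{equation}

\subsection{Weak formulation}

As in \cite{FHN,FRZ1}, the fluid and the bodies are described by one density $\rho$ and one velocity $u$. With initial density $\rho_0$ and initial momentum $m_0$, the balance laws read
\begin{gather}
\int_0^T\!\!\int(\partial_t\zeta+u\cdot\nabla\zeta)\,d\rho(t)\,dt=-\int\zeta(0)\,d\rho_0\qquad\text{for all }\zeta\in C^1_c([0,T)\times\R^3),\label{mass}\\
\int_0^T\!\!\int\big[u\cdot(\partial_t+u\cdot\nabla)\varphi+g\cdot\varphi\big]d\rho(t)\,dt-\int_0^T\!\!\int_\Omega\tau(Du):D\varphi\,dx\,dt=-\int\varphi(0)\cdot dm_0.\label{mom}
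\end{gather}
The kinetic energy is $E(t)=\frac12\int|u(t)|^2d\rho(t)$. When $m_0=\rho_0u_0$ we put $E(0)=\frac12\int|u_0|^2d\rho_0$.

A \emph{cloud} is a finite family of sets $S_i\subset\Ob$ with disjoint interiors, each the closure of a nonempty connected open set. The initial density $\rho_0\in L^\infty(\Omega)$ is positive and equals $1$ outside the cloud. The initial momentum is $m_0=\rho_0u_0$ with $u_0\in L^2(\Omega)$.

\begin{defi}\label{micro}
The pair $(\rho,u)$ is a weak solution of the fluid--solid problem if the following conditions hold.
\begin{enumerate}
\item[(i)] $0\le\rho\in L^\infty((0,T)\times\Omega)\cap C([0,T];L^1(\Omega))$ and $u\in L^p(0,T;V)$.
\item[(ii)] There are isometries $\eta_i(t,\cdot)$ of $\R^3$, absolutely continuous in $t$, with $\eta_i(0,x)=x$ and
\[
\partial_t\eta_i(t,x)=u(t,\eta_i(t,x))\qquad\text{for }x\in S_i\text{ and a.a. }t.
\]
The sets $S_i(t)=\eta_i(t,S_i)\subset\Ob$ have disjoint interiors, and $\rho(t)=1$ outside them.
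\item[(iii)] Identity \eqref{mass} holds. Identity \eqref{mom} holds for every solenoidal $\varphi\in C_c^\infty([0,T)\times\Omega)$ such that $D\varphi=0$ in a neighbourhood of $\{(t,x):x\in\bigcup_iS_i(t)\}$.
\item[(iv)] For $t_1=0$ and a.a. $t_2\in(t_1,T)$,
\begin{equation}\label{ei}
E(t_2)+\int_{t_1}^{t_2}\!\!\int_\Omega\tau(Du):Du\,dx\,dt\le E(t_1)+\int_{t_1}^{t_2}\!\!\int g\cdot u\,d\rho(t)\,dt.
\end{equation}
\end{enumerate}
\end{defi}

\begin{rem}\label{exist}
Feireisl, Hillairet and Ne\v casov\'a \cite{FHN} proved that such solutions exist for every $T$ if $p\ge4$, the force is a gradient, the bodies are smooth, homogeneous and initially apart from each other and from the wall, and the initial velocity is solenoidal and compatible with the bodies and the wall. Our proofs do not use this construction. They apply to all solutions in the sense of Definition \ref{micro}, for every $p>3$.
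\end{rem}

\begin{defi}\label{macro}
The pair $(\rho,u)$ is a weak solution of \eqref{lim} with data $(\rho_0,m_0)$ if $\rho$ is a weakly-$*$ continuous curve of nonnegative measures on $\Ob$, $u\in L^p(0,T;V)$, $E\in L^\infty(0,T)$, identity \eqref{mass} holds, and \eqref{mom} holds for all $\varphi=\chi(t)\phi(x)$ with $\chi\in C_c^\infty([0,T))$ and $\phi\in\cV$.
\end{defi}

\subsection{Main results}

Let $(\rho_n,u_n)$ be weak solutions of the fluid--solid problem with clouds $(S_{i,n})_{i\le N_n}$, data $(\rho_{0,n},u_{0,n})$ and energies $E_n$. Set
\[
\sigma_n=\sum_{i=1}^{N_n}\diam S_{i,n}.
\]

\begin{theo}\label{main}
Let $p>3$ and suppose that
\begin{equation}\label{hyp}
\sigma_n\to0,\qquad \sup_n\int_\Omega\rho_{0,n}(1+|u_{0,n}|^2)\,dx<\infty.
\end{equation}
Then, along a subsequence, $\rho_{0,n}\to\rho_0$ and $\rho_{0,n}u_{0,n}\to m_0$ weakly-$*$ as measures on $\Ob$, and the following holds.
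\begin{enumerate}
\item[(i)] We have
\begin{align*}
\rho_n(t)&\to\rho(t)&&\text{weakly-$*$ as measures, uniformly in }t\in[0,T],\\
u_n&\to u&&\text{strongly in }L^2(0,T;C(\Ob))\text{ and weakly in }L^p(0,T;V),\\
\tau(Du_n)&\to\tb&&\text{weakly in }L^{p'}((0,T)\times\Omega).
\end{align*}
The pair $(\rho,u)$ satisfies Definition \ref{macro} with $\tb$ in place of $\tau(Du)$. If $\rho_0\in L^q(\Omega)$ with $1<q\le\infty$, then $\|\rho(t)\|_q\le\|\rho_0\|_q$ for all $t$.
\item[(ii)] Assume in addition that $\rho_0\in L^{p'}(\Omega)$ or $p>6$, and that one of the following conditions holds:
\begin{enumerate}
\item[(E1)] $m_0=\rho_0u_0$ with $u_0$ in the closure of $\cV$ in $L^2(d\rho_0)$, and $E_n(0)\to\frac12\int|u_0|^2d\rho_0$;
\item[(E2)] every $(\rho_n,u_n)$ satisfies \eqref{ei} also for a.a. $t_1>0$.
\end{enumerate}
Then $u_n\to u$ strongly in $L^p(t_1,t_2;V)$ for all $0<t_1<t_2<T$, with $t_1=0$ allowed under {\rm(E1)}. Hence $\tb=\tau(Du)$, and $(\rho,u)$ is a weak solution of \eqref{lim}.
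\end{enumerate}
\end{theo}

\begin{rem}[A typical cloud]
Take $N$ balls of radius $r$ and mass $1/N$, with $Nr\to0$, whose empirical measure converges to a bounded density $\mu_0$. Then $\rho_0=1+\mu_0$. For any $u_0\in\cV$, Lemma \ref{dense}, Proposition \ref{test} and a diagonal argument give solenoidal fields $u_{0,n}$, rigid on the balls, that converge uniformly to $u_0$. These data satisfy (E1). Under (E2) the initial velocities of the bodies need not be related to that of the fluid. In both cases the convergence of $u_n$ is uniform in space, so every single body asymptotically moves with the velocity $u$.
\end{rem}

\begin{rem}[Scope]
If $3<p\le6$ and $\rho_0\notin L^{p'}$, we obtain part (i) but do not identify $\tb$. Apart from coercivity, the strict monotonicity in \eqref{tau} is used only after \eqref{limsup} below. If the stress is a selection of $\partial\Phi(Du_n)$, where $\Phi$ is convex and $c|\xi|^p-C\le\Phi(\xi)\le C(1+|\xi|^p)$, the same proof gives \eqref{limsup}. Maximal monotonicity then yields $\tb\in\partial\Phi(Du)$. Laws of subdifferential type are those considered in \cite{FRZ2}.
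\end{rem}

For $\nu>0$ and $u_0$ in the $L^2$-closure of $\cV$, let $U$ be the unique weak solution of \eqref{fluid} in $\Omega$ without bodies; see Lemma \ref{pure}.

\begin{coro}\label{light}
Let $p>3$, $\nu>0$, $\sigma_n\to0$ and $u_{0,n}\to u_0$ in $L^2(\Omega)$. If the total mass and the initial kinetic energy of the bodies tend to zero, then the whole sequence $u_n$ converges to $U$ in $L^2(0,T;C(\Ob))$ and in $L^p(0,t;V)$ for every $t<T$.
\end{coro}

The condition $\sum_ir_i^3\le CA^{-N}$ gives $\sum_ir_i\le CNA^{-N/3}$, so it is far stronger than \eqref{size}. Our second theorem shows that \eqref{size} cannot be replaced by any bound on the sum of the diameters.

\begin{theo}\label{sharp}
Let $p>3$, $\nu>0$, $g=0$, $u_0\in\cV\setminus\{0\}$ and $\lambda>0$. There are clouds of smooth disjoint bodies of density $1$ in $\Omega$, with
\[
\max_i\diam S_{i,n}\to0,\qquad \sigma_n\le\lambda,
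\]
and fields $u_{0,n}\in\cV$ that vanish on the bodies and converge to $u_0$ in $L^2(\Omega)$, with the following property. No sequence of corresponding weak solutions has a subsequence converging to $U$ in $L^2((0,T)\times\Omega)$.
\end{theo}

These data satisfy every assumption of Corollary \ref{light} except $\sigma_n\to0$. For $p\ge4$ the solutions exist by Remark \ref{exist}.

\section{Convergence of solutions}

We prove Theorem \ref{main}. We first build test functions adapted to the cloud. They give compactness of the velocities, which in turn lets us pass to the limit in the momentum equation. The stress is then identified through the energy balance of the limit.

\subsection{Uniform estimates}

By \eqref{mass} the total mass is conserved, so \eqref{emb} gives $|\int\rho_ng\cdot u_n\,dx|\le C\|u_n\|_V$. Since $\tau(\xi):\xi\ge c_1|\xi|^p$, inequality \eqref{ei} and Young's inequality yield
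\begin{equation}\label{bound}
\operatorname*{ess\,sup}_{t<T}\int_\Omega\rho_n(1+|u_n|^2)\,dx+\int_0^T\big(\|u_n\|_V^p+\|\tau(Du_n)\|_{p'}^{p'}\big)dt\le C.
\end{equation}
This estimate does not use $\sigma_n\to0$.

Mark one point in each body, let $x_i(t)$ be its trajectory, and put $r_i=\diam S_{i,n}$. We omit the index $n$ in $x_i$ and $r_i$. By Definition \ref{micro}(ii), for $t<t'$,
\begin{equation}\label{speed}
S_{i,n}(t)\subset\overline B(x_i(t),r_i),\qquad \max_i|x_i(t')-x_i(t)|\le\int_t^{t'}\|u_n(s)\|_\infty\,ds.
\end{equation}
Nothing else about the motion of the bodies is needed in this section.

\subsection{Test functions}

The next lemma uses a running maximum, a device familiar from the rising sun lemma and from Skorokhod's reflection problem.

\begin{lem}[Flattening]\label{flat}
Let $a\in\R^N$, let $\ell_1,\dots,\ell_N>0$, and put $L=\sum_i\ell_i$. Define
\[
F_a(z)=\sum_{i:\,a_i<z}\ell_i,\qquad \theta_a(s)=\sup_{z\le s}\big(z-F_a(z)\big).
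\]
Then
\begin{enumerate}
\item[(i)] $\theta_a$ is nondecreasing and $1$-Lipschitz, $s-L\le\theta_a(s)\le s$, and $\int_\R(1-\theta_a')\,ds\le L$;
\item[(ii)] $\theta_a$ is constant on each interval $[a_i,a_i+\ell_i]$;
\item[(iii)] $\sup_s|\theta_a(s)-\theta_{\tilde a}(s)|\le\max_i|a_i-\tilde a_i|$ for every $\tilde a\in\R^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Monotonicity is clear, and the bounds on $\theta_a$ follow from $0\le F_a\le L$. If $s<z\le s'$, then
\[
z-F_a(z)\le s'-F_a(s)\le\theta_a(s)+s'-s,
\]
so $\theta_a$ is $1$-Lipschitz. Hence $s-\theta_a(s)$ is nondecreasing with values in $[0,L]$, which gives the integral bound.

If $a_i<z\le a_i+\ell_i$, then $F_a(z)\ge F_a(a_i)+\ell_i$. Therefore $z-F_a(z)\le a_i-F_a(a_i)\le\theta_a(a_i)$, and (ii) follows.

Let $\delta=\max_i|a_i-\tilde a_i|$. Then $F_{\tilde a}(z)\ge F_a(z-\delta)$, and so
\[
\theta_{\tilde a}(s)\le\theta_a(s-\delta)+\delta\le\theta_a(s)+\delta.
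\]
Exchanging $a$ and $\tilde a$ proves (iii).
\end{proof}

We call a \emph{swirl} any field
\begin{equation}\label{swirl}
\phi(x)=G(|x-y|)\;b\times(x-y),
\end{equation}
where $b\in\R^3$, $\overline B(y,R)\subset\Omega$, and $G\in C_c^\infty((0,R))$ is extended by zero to $\R$. Since $b\times(x-y)$ is solenoidal and orthogonal to $x-y$, every swirl belongs to $\cV$.

\begin{lem}\label{dense}
The linear span of the swirls is dense in $\cV$ for the $C^1(\Ob)$ norm.
\end{lem}

\begin{proof}
Let $\phi=\curl\psi$ as in \eqref{derham}. Let $\omega_\delta(x)=k_\delta(|x|)$ be a mollifier that is constant near the origin and compactly supported in $B(0,\delta)$. Put $G_\delta(s)=-k_\delta'(s)/s$. Then
\[
(\omega_\delta*\phi)(x)=\int\nabla\omega_\delta(x-y)\times\psi(y)\,dy=\int G_\delta(|x-y|)\;\psi(y)\times(x-y)\,dy.
\]
For small $\delta$, the Riemann sums of the last integral are sums of swirls, and they converge in $C^1$. Finally, $\omega_\delta*\phi\to\phi$ in $C^1$ as $\delta\to0$.
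\end{proof}

\begin{prop}\label{test}
For every swirl $\phi$ and all large $n$ there is a continuous solenoidal field $\phi_n(t,x)$, supported in a fixed compact subset of $\Omega$, such that $D\phi_n(t)=0$ in each ball $B(x_i(t),2r_i)$ and
\begin{gather}
\|\phi_n(t)-\phi\|_\infty+\|\nabla\phi_n(t)-\nabla\phi\|_p^p\le C\sigma_n,\label{t1}\\
\|\nabla\phi_n(t)\|_\infty\le C,\qquad \|\partial_t\phi_n(t)\|_\infty\le C\|u_n(t)\|_\infty.\label{t2}
\end{gather}
The last bound holds for a.a. $t$ and the others for all $t$. The constant depends only on $\phi$, $\Omega$ and $p$. Moreover, $(\rho_n,u_n)$ satisfies \eqref{mom} with $\varphi=\chi\phi_n$ for every $\chi\in C_c^\infty([0,T))$.
\end{prop}

\begin{proof}
Let $\phi$ be given by \eqref{swirl}. Apply Lemma \ref{flat} with
\[
a_i(t)=|x_i(t)-y|-2r_i,\qquad \ell_i=4r_i,\qquad L=4\sigma_n,
\]
and set
\[
\phi_n(t,x)=G\big(\theta_{a(t)}(|x-y|)\big)\;b\times(x-y).
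\]
This field is Lipschitz in $x$, and it is solenoidal for the same reason as a swirl. It vanishes for $|x-y|\ge R+4\sigma_n$.

If $|x-x_i(t)|<2r_i$, then $|x-y|\in(a_i(t),a_i(t)+\ell_i)$. By Lemma \ref{flat}(ii), on this ball $\phi_n(t)$ is a constant multiple of $b\times(x-y)$. Thus $D\phi_n(t)=0$ there.

Lemma \ref{flat}(i) gives $|\phi_n-\phi|\le C\sigma_n$, $|\nabla\phi_n|\le C$ and
\[
|\nabla\phi_n-\nabla\phi|\le C\sigma_n+C\big(1-\theta_{a(t)}'(|x-y|)\big).
\]
Since $0\le1-\theta_{a(t)}'\le1$, integration in spherical coordinates proves \eqref{t1}. Lemma \ref{flat}(iii) and \eqref{speed} give
\[
|\phi_n(t',x)-\phi_n(t,x)|\le C\int_t^{t'}\|u_n(s)\|_\infty\,ds,
\]
which completes the proof of \eqref{t2}.

Now fix $n$, extend $\phi_n$ by its values at $t=0$ and $t=T$ to all times, and mollify it in $(t,x)$. The compact set $\{(t,x):0\le t\le T,\ x\in S_{i,n}(t)\}$ lies in the open set $\{|x-x_i(t)|<2r_i\}$, on which $D\phi_n=0$. Hence, for a small mollification parameter, the mollified field multiplied by $\chi$ is admissible in Definition \ref{micro}(iii). The mollifications converge uniformly, their gradients converge boundedly a.e., and their time derivatives converge in $L^2$. As $\rho_n$ is bounded for fixed $n$, we can pass to the limit in \eqref{mom}.
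\end{proof}

The same mollification shows that $(\rho_n,u_n)$ satisfies \eqref{mass} with $\zeta=w\cdot(\phi_n-\phi)$ for every $w\in C_c^\infty((0,T)\times\R^3;\R^3)$.

\subsection{Compactness}

\begin{prop}\label{comp}
Along a subsequence, all the convergences in Theorem \ref{main}(i) hold. Moreover, $E_n(t)\to E(t)$ for a.a. $t$, and $E\in L^\infty(0,T)$.
\end{prop}

\begin{proof}
By \eqref{hyp} and \eqref{bound} we may assume that the initial data, $u_n$ and $\tau(Du_n)$ converge weakly in the stated spaces. For $\zeta\in C^1(\R^3)$, \eqref{mass} and \eqref{bound} give
\[
\Big|\int_\Omega(\rho_n(t')-\rho_n(t))\,\zeta\,dx\Big|\le C|t'-t|\,\|\nabla\zeta\|_\infty .
\]
The Arzel\`a--Ascoli theorem provides a subsequence and a weakly-$*$ continuous curve $\rho$ such that $\rho_n(t)\to\rho(t)$ weakly-$*$, uniformly in $t$. The unit ball of $C^\alpha(\Ob)$ is compact in $C(\Ob)$, and therefore
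\begin{equation}\label{eps}
\varepsilon_n:=\sup_{t\le T}\ \sup_{\|\zeta\|_{C^\alpha}\le1}\Big|\int\zeta\,d(\rho_n(t)-\rho(t))\Big|\longrightarrow0.
\end{equation}
The cloud has volume at most $C\sigma_n^3$, and $\rho_n=1$ outside it. Thus $\rho(t)$ dominates the Lebesgue measure on $\Omega$.

Fix a swirl $\phi$ and put $P_n(t)=\int\rho_nu_n\cdot\phi_n\,dx$. By \eqref{bound} these functions are uniformly bounded. By Proposition \ref{test}, in the sense of distributions,
\[
P_n'=\int_\Omega\big[\rho_nu_n\cdot(\partial_t+u_n\cdot\nabla)\phi_n+\rho_ng\cdot\phi_n-\tau(Du_n):D\phi_n\big]dx.
\]
Using \eqref{t2} and $\int\rho_n|u_n|\,dx\le C$, we obtain
\[
|P_n'|\le C\big(1+\|u_n\|_\infty+\|\tau(Du_n)\|_{p'}\big).
\]
Hence $P_n$ is bounded in $W^{1,p'}(0,T)$ and relatively compact in $L^2(0,T)$. By \eqref{t1}, \eqref{eps} and \eqref{emb},
\[
\Big|P_n(t)-\int u_n(t)\cdot\phi\,d\rho(t)\Big|\le C\sigma_n+C\varepsilon_n\|u_n(t)\|_V.
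\]
So the functions $\int u_n\cdot\phi\,d\rho$ are relatively compact in $L^2(0,T)$ too, and their weak limit is $\int u\cdot\phi\,d\rho$. Writing $w_n=u_n-u$, we conclude that
\begin{equation}\label{modes}
\int w_n(t)\cdot\phi\,d\rho(t)\to0\quad\text{in }L^2(0,T)
\end{equation}
for every $\phi$ in the span of the swirls.

Let $\kappa>0$. By \eqref{emb} and Lemma \ref{dense}, this span contains fields $\phi^1,\dots,\phi^K$ such that each element of the unit ball of $V$ is within uniform distance $\kappa$ of one of them. Applying this to $w_n(t)/\|w_n(t)\|_V$ gives
\[
\|w_n\|_2^2\le\int|w_n|^2d\rho\le\|w_n\|_V\max_{k\le K}\Big|\int w_n\cdot\phi^k\,d\rho\Big|+C\kappa\|w_n\|_V^2.
\]
We integrate in time, use \eqref{modes}, and then let $\kappa\to0$. This shows that $w_n\to0$ in $L^2((0,T)\times\Omega)$. The second inequality in \eqref{emb} improves this to convergence in $L^2(0,T;C(\Ob))$.

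Along a further subsequence $u_n(t)\to u(t)$ uniformly for a.a. $t$. At these times $E_n(t)\to E(t)$, and $E$ is bounded by \eqref{bound}.
\end{proof}

\subsection{Convergence in the momentum equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Proposition \ref{comp} allows us to pass to the limit in \eqref{mass}. The bound on $\|\rho(t)\|_q$ then follows from Lemma \ref{flow}.

Let $\phi$ be a swirl and put $z_n=\phi_n-\phi$. We test the momentum equation with $\chi\phi_n=\chi\phi+\chi z_n$. By Proposition \ref{comp}, the terms containing $\chi\phi$ converge to those of \eqref{mom} with $\tb$ in place of $\tau(Du)$. By \eqref{bound} and \eqref{t1}, all terms containing $\chi z_n$ are $O(\sigma_n^{1/p})$, except possibly
\[
I_n=\int_0^T\!\!\int_\Omega\rho_n\,\chi u_n\cdot\mathcal L_nz_n\,dx\,dt,\qquad \mathcal L_n=\partial_t+u_n\cdot\nabla.
\]
The field $\mathcal L_nz_n$ need not be small on the bodies, which may carry mass of order one. We only know from \eqref{t2} that $|\mathcal L_nz_n|\le C\|u_n(t)\|_\infty$. However, for $w\in C_c^\infty((0,T)\times\R^3;\R^3)$, the continuity equation tested with $w\cdot z_n$ gives
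\[
\int_0^T\!\!\int_\Omega\rho_n\,w\cdot\mathcal L_nz_n\,dx\,dt=-\int_0^T\!\!\int_\Omega\rho_n\,z_n\cdot\mathcal L_nw\,dx\,dt,
\]
and the right-hand side is at most $C(w)\sigma_n$ in absolute value. Therefore
\[
|I_n|\le C(w)\sigma_n+C\int_0^T\|\chi u_n-w\|_\infty\|u_n\|_\infty\,dt.
\]
The strong convergence of $u_n$ now yields
\[
\limsup_{n\to\infty}|I_n|\le C\|\chi u-w\|_{L^2(0,T;C(\Ob))}.
\]
The right-hand side can be made arbitrarily small, so $I_n\to0$. The limit identity thus holds for all swirls, and by Lemma \ref{dense} for all $\phi\in\cV$.
\end{proof}

\subsection{Identification of the stress}

We show that the limit loses no more energy than $\tb$ dissipates. The proof uses time shifts, as is usual for inhomogeneous fluids with bounded density \cite{FMR}.

\begin{prop}\label{energy}
Let $\rho_0\in L^{p'}(\Omega)$ or $p>6$. If $0<t_1<t_2<T$ are Lebesgue points of $E$, then
\begin{equation}\label{rev}
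E(t_2)-E(t_1)\ge W_0:=\int_{t_1}^{t_2}\Big(\int g\cdot u\,d\rho-\int_\Omega\tb:Du\,dx\Big)dt.
\end{equation}
Under {\rm(E1)} the same holds with $t_1=0$.
\end{prop}

\begin{proof}
For $w\in\cV$ put $\mathcal R(t,w)=\frac12\int|u(t)-w|^2d\rho(t)$, so that
\begin{equation}\label{dual}
E(t)-\mathcal R(t,w)=\int\Big(u(t)\cdot w-\frac12|w|^2\Big)d\rho(t).
\end{equation}
We test the limit momentum equation with $w$ and the continuity equation with $\frac12|w|^2$, and subtract. This gives
\begin{equation}\label{rel}
\big[E-\mathcal R(\cdot,w)\big]_t^{t+h}=\int_t^{t+h}\Big(\int\big[(u-w)\cdot(u\cdot\nabla)w+g\cdot w\big]d\rho-\int_\Omega\tb:Dw\,dx\Big)ds
\end{equation}
for $t$ and $t+h$ outside a null set. This set can be chosen independently of $w$, because $\cV$ is separable for the $C^1$ norm. If $\rho_0\in L^{p'}$, then $\rho(1+|u|^2)\in L^1(0,T;L^{p'})$ by part (i), and \eqref{rel} extends by continuity to all $w\in V$.

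In \eqref{rel} we let $w=w(t)$ depend on the starting time, and we integrate over $t\in(t_1,t_2)$. For $0<h<T-t_2$ we obtain
\begin{equation}\label{shift}
\int_{t_2}^{t_2+h}E\,dt-\int_{t_1}^{t_1+h}E\,dt=A(h)-A(0)+\int_0^h\big(B(r)+W(r)\big)dr,
\end{equation}
where
\begin{align*}
A(r)&=\int_{t_1}^{t_2}\mathcal R(t+r,w(t))\,dt\ \ge0,\\
B(r)&=\int_{t_1}^{t_2}\!\!\int\big(u(t+r)-w(t)\big)\cdot\big(u(t+r)\cdot\nabla\big)w(t)\,d\rho(t+r)\,dt,\\
W(r)&=\int_{t_1}^{t_2}\Big(\int g\cdot w(t)\,d\rho(t+r)-\int_\Omega\tb(t+r):Dw(t)\,dx\Big)dt.
\end{align*}
We claim that $w$ can be chosen, depending on $h$, so that as $h\to0$,
\begin{equation}\label{claim}
w\to u\ \text{ in }L^p(0,T;V),\qquad A(0)=o(h),\qquad \sup_{0\le r\le h}|B(r)|\to0.
\end{equation}

\emph{Case $\rho_0\in L^{p'}$.} Take $w=u$. Then $A(0)=0$, and by H\"older's inequality and \eqref{emb},
\[
|B(r)|\le C\|\rho_0\|_{p'}\int_{t_1}^{t_2}\|u(t+r)-u(t)\|_V\,\|u(t+r)\|_V\,\|u(t)\|_V\,dt.
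\]
This tends to zero with $r$, since $u\in L^3(0,T;V)$.

\emph{Case $p>6$.} Now $\alpha>\frac12$. Take $w(t)=J_hu(t)$, with $J_h$ from Lemma \ref{smooth}. Then $w\to u$ in $L^p(0,T;V)$ and $A(0)\le Ch^{2\alpha}=o(h)$. Since $E$ is bounded, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Br}
|B(r)|\le Ch^{\alpha-1}\int_{t_1}^{t_2}\mathcal R(t+r,w(t))^{1/2}\|u(t)\|_V\,dt\le Ch^{\alpha-1}A(r)^{1/2}.
\end{equation}
The quantity $A^*=\sup_{r\le h}A(r)$ is finite, and $W$ is bounded independently of $h$. We keep this $w$ and apply \eqref{shift} with every shift in $(0,h]$. This gives
\[
A^*\le Ch^{2\alpha}+Ch+Ch^\alpha(A^*)^{1/2},
\]
so $A^*\le Ch$. By \eqref{Br}, $|B(r)|\le Ch^{\alpha-1/2}$ for $r\le h$. This proves \eqref{claim}.

In both cases $\sup_{r\le h}|W(r)-W_0|\to0$. This follows from \eqref{claim}, the continuity of translations in $L^{p'}$ and the weak continuity of $\rho$. We divide \eqref{shift} by $h$ and discard $A(h)\ge0$ to get
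\[
\frac1h\int_{t_2}^{t_2+h}E\,dt\ \ge\ \frac1h\int_{t_1}^{t_1+h}E\,dt+W_0-o(1).
\]
This proves \eqref{rev} at Lebesgue points.

The last inequality also holds for $t_1=0$. By \eqref{dual} and the initial conditions in \eqref{mass} and \eqref{mom}, under (E1) we have for every $w\in\cV$
\[
\liminf_{h\to0}\frac1h\int_0^hE\,dt\ge\int\Big(u_0\cdot w-\frac12|w|^2\Big)d\rho_0.
\]
As $w\to u_0$ in $L^2(d\rho_0)$, the right-hand side tends to $E(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Under (E1) take $t_1=0$, and under (E2) take almost any $t_1>0$. For a.a. $t_2>t_1$ we can let $n\to\infty$ in \eqref{ei} by Proposition \ref{comp}. Together with \eqref{rev} this gives
\begin{equation}\label{limsup}
\begin{split}
\limsup_{n\to\infty}\int_{t_1}^{t_2}\!\!\int_\Omega\tau(Du_n):Du_n\,dx\,dt&\le E(t_1)-E(t_2)+\int_{t_1}^{t_2}\!\!\int g\cdot u\,d\rho\,dt\\
&\le\int_{t_1}^{t_2}\!\!\int_\Omega\tb:Du\,dx\,dt.
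\end{split}
\end{equation}
Using the weak convergence of $Du_n$ and $\tau(Du_n)$, we deduce that
\[
\limsup_{n\to\infty}\int_{t_1}^{t_2}\!\!\int_\Omega\big(\tau(Du_n)-\tau(Du)\big):(Du_n-Du)\,dx\,dt\le0.
\]
By \eqref{tau}, $u_n\to u$ in $L^p(t_1,t_2;V)$. These intervals exhaust $(0,T)$, so $\tb=\tau(Du)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{light}]
The volume, mass and initial energy of the cloud tend to zero, and by the Cauchy--Schwarz inequality so does the integral of $\rho_{0,n}|u_{0,n}|$ over it. Hence $\rho_0=1$, $m_0=u_0$, and (E1) holds. Any limit density satisfies $1\le\rho(t)\le\|\rho_0\|_\infty=1$. By Theorem \ref{main} and Lemma \ref{pure}, every subsequence of $u_n$ has a further subsequence that converges to $U$.
\end{proof}

\section{Sharpness of the condition on the diameters}

The flow of $U$ stretches some short segment. We lay an almost taut chain along that segment, and the chain cannot follow the flow.

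\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{A stretched segment.} The matrix field $Du_0$ is trace free and not identically zero, so it has a positive eigenvalue at some point. Hence there is a nonempty open set of pairs $(x,y)$ such that
\begin{equation}\label{pair}
[x,y]\subset\Omega,\qquad |x-y|<\lambda/4,\qquad (u_0(x)-u_0(y))\cdot(x-y)>0.
\end{equation}
Let $X$ be the flow of $U$ from Lemma \ref{flow}. It preserves the Lebesgue measure and $u_0$ is Lipschitz, so
\[
\|U(s,X(s,\cdot))-u_0\|_2\le\|U(s)-u_0\|_2+C\int_0^s\|U\|_\infty\,dt\longrightarrow0\qquad\text{as }s\to0.
\]
Therefore $(X(t,\cdot)-{\rm id})/t\to u_0$ in $L^2(\Omega)$, and a.e. along some sequence $t_k\to0$. Choose $x$ and $y$ satisfying \eqref{pair} such that this convergence holds at both points and the integral curves starting from them are unique. With $d=|x-y|$,
\[
|X(t_k,x)-X(t_k,y)|^2=d^2+2t_k(u_0(x)-u_0(y))\cdot(x-y)+o(t_k).
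\]
We can thus fix $t_*\in(0,T)$ and $\kappa\in(0,\frac14)$ such that
\begin{equation}\label{stretch}
|X(t_*,x)-X(t_*,y)|>\frac d{1-\kappa}.
\end{equation}

\emph{The chain.} For large $n$ take $n$ circles of radius
\[
R_n=\frac d{2(1-\kappa)(n-1)},
\]
with centres equally spaced from $x$ to $y$. Consecutive centres are at distance $2(1-\kappa)R_n$. Place the circles alternately in two perpendicular planes containing $[x,y]$. The circles are disjoint. Each one crosses the disc spanned by its predecessor exactly once, so consecutive circles have linking number $\pm1$.

Thicken the circles to disjoint solid tori $S_{i,n}\subset\Omega$ of tube radius less than $R_n/2$. Then $\diam S_{i,n}\le3R_n$ and $\sigma_n\le3nR_n\le4d<\lambda$. Put $\rho_{0,n}=1$.

Write $u_0=\curl\psi$ as in \eqref{derham}. Let $\zeta_n$ be a smooth logarithmic cut-off, equal to $0$ within distance $2R_n$ of the line through $x$ and $y$, and to $1$ beyond distance $\sqrt{R_n}$. Then $\|\nabla\zeta_n\|_2^2\le C/|\log R_n|$. Hence $u_{0,n}=\curl(\zeta_n\psi)\in\cV$ vanishes on the tori and converges to $u_0$ in $L^2(\Omega)$.

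\emph{The contradiction.} In any weak solution the core circles move continuously and stay disjoint, so consecutive ones stay linked. Their centres remain within distance $2R_n$, since otherwise a plane would separate them. Let $\gamma_n$ and $\tilde\gamma_n$ be the trajectories of a point on the first circle and of a point on the last one. Then
\begin{equation}\label{taut}
|\gamma_n(t)-\tilde\gamma_n(t)|\le2R_n(n-1)+2R_n=\frac d{1-\kappa}+2R_n\qquad\text{for all }t.
\end{equation}

Suppose that a subsequence of $u_n$ converges to $U$ in $L^2((0,T)\times\Omega)$. By \eqref{bound} and \eqref{emb} it converges in $L^2(0,T;C(\Ob))$. The curves $\gamma_n$ and $\tilde\gamma_n$ are integral curves of $u_n$ and are equicontinuous. Along a subsequence they converge uniformly to integral curves of $U$ starting from $x$ and $y$. By uniqueness, the limits are $X(\cdot,x)$ and $X(\cdot,y)$. Letting $n\to\infty$ in \eqref{taut} at $t=t_*$ contradicts \eqref{stretch}.
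\end{proof}

\appendix
\section{Appendix}

The first lemma is due to Caravenna and Crippa \cite{CC}. We include the argument because our fields are only $L^p$ in time.

\begin{lem}\label{flow}
Let $u\in L^p(0,T;V)$ with $p>3$. For a.a. $x\in\R^3$ there is exactly one integral curve $X(\cdot,x)$ of $u$ starting from $x$, and $X(t,\cdot)$ preserves the Lebesgue measure. If a weakly-$*$ continuous curve $\rho$ of nonnegative measures on $\Ob$ satisfies \eqref{mass} with $\rho_0\in L^q(\Omega)$, $1<q\le\infty$, then $\rho(t)=X(t,\cdot)_\#\rho_0$ and $\|\rho(t)\|_q\le\|\rho_0\|_q$.
\end{lem}

\begin{proof}
By \cite{DL}, a compactly supported solenoidal field in $L^1(0,T;W^{1,1}(\R^3))$ has a measure-preserving flow $X$, for which $X(\cdot,x)$ is an integral curve for a.a. $x$. Fix $3<\beta<p$ and put $K=(M|\nabla u|^\beta)^{1/\beta}$, where $M$ is the maximal operator in $x$. Then $K\in L^p((0,T)\times\R^3)$. For a.a. $t$, Morrey's inequality in $B(x,2|x-y|)$ gives
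\[
|u(t,x)-u(t,y)|\le CK(t,x)\,|x-y|\qquad\text{for all }x\neq y.
\]
Since $X$ preserves the measure, $\int_0^TK(t,X(t,x))\,dt<\infty$ for a.a. $x$. For these $x$, Gronwall's lemma shows that every integral curve starting from $x$ equals $X(\cdot,x)$.

We have $\int_0^T\!\int|u|^2d\rho\,dt<\infty$. The superposition principle \cite[Theorem 8.2.1]{AGS} therefore gives a measure, concentrated on integral curves of $u$, whose marginal at each time $t$ is $\rho(t)$. As $\rho_0$ is absolutely continuous, uniqueness of the curves yields $\rho(t)=X(t,\cdot)_\#\rho_0$. Finally, for continuous $\zeta$ with compact support,
\[
\Big|\int\zeta\,d\rho(t)\Big|=\Big|\int\zeta(X(t,x))\rho_0(x)\,dx\Big|\le\|\rho_0\|_q\|\zeta\|_{L^{q'}(\R^3)}.\qedhere
\]
\end{proof}

\begin{lem}\label{smooth}
For small $h>0$ there are linear maps $J_h:V\to\cV$ such that $J_hu\to u$ in $V$ as $h\to0$, and
\[
\|J_hu\|_V\le C\|u\|_V,\qquad \|J_hu-u\|_\infty+h\|\nabla J_hu\|_\infty\le Ch^\alpha\|u\|_V.
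\]
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $\partial\Omega$, positive outside $\Omega$. Let $\chi\ge0$ be a cut-off that equals $1$ near $0$ and has small support. For small $h$, the map $\Lambda={\rm id}+h\chi(d)\nabla d$ is a diffeomorphism of $\R^3$ that sends $\{d\ge-h\}$ into $\{d\ge0\}$. The Piola transform
\[
\tilde u=(\det\nabla\Lambda)(\nabla\Lambda)^{-1}\,u\circ\Lambda
\]
is solenoidal and vanishes on $\{d\ge-h\}$. Since $\|\Lambda-{\rm id}\|_{C^2}\le Ch$, we have $\|\tilde u\|_V\le C\|u\|_V$, $\|\tilde u-u\|_\infty\le Ch^\alpha\|u\|_V$ and $\tilde u\to u$ in $V$. Let $J_hu$ be the mollification of $\tilde u$ at scale $h/2$. The claims follow from \eqref{emb} and the usual estimates for mollifications of $C^\alpha$ functions.
\end{proof}

The last lemma is classical and goes back to Ladyzhenskaya; see \cite{Li,MNRR}.

\begin{lem}\label{pure}
Let $p>3$ and $\nu>0$, and let $u_0$ belong to the $L^2$-closure of $\cV$. Then \eqref{fluid} in $\Omega$ has exactly one weak solution $U\in L^\infty(0,T;L^2(\Omega))\cap L^p(0,T;V)$ with $U(0)=u_0$. It belongs to $C([0,T];L^2(\Omega))$.
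\end{lem}

\begin{proof}
Existence by the monotonicity method is proved in the works cited. Any solution has $\partial_tU\in L^{p'}(0,T;V^*)$, so it is continuous in $L^2$ and can be used as a test function. The difference $w$ between $U$ and another solution satisfies
\[
\frac{d}{dt}\|w\|_2^2+\nu\|\nabla w\|_2^2\le2\|U\|_\infty\|w\|_2\|\nabla w\|_2.
\]
Since $U\in L^2(0,T;L^\infty(\Omega))$, Gronwall's lemma gives $w=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, Basel, 2008.

\bibitem{BFRZ1} M.~Bravin, E.~Feireisl, A.~Roy, and A.~Zarnescu. On the collective effect of a large system of heavy particles immersed in a Newtonian fluid. arXiv:2407.08595, 2024.

\bibitem{BFRZ2} M.~Bravin, E.~Feireisl, A.~Roy, and A.~Zarnescu. On the impact of clusters of rigid balls on the motion of a viscous fluid. arXiv:2607.16470, 2026.

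\bibitem{CC} L.~Caravenna and G.~Crippa. A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation. arXiv:1812.06817, 2018.

\bibitem{DGR} L.~Desvillettes, F.~Golse, and V.~Ricci. The mean-field limit for solid particles in a Navier--Stokes flow. \emph{J. Stat. Phys.}, 131:941--967, 2008.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem{FHN} E.~Feireisl, M.~Hillairet, and \v S.~Ne\v casov\'a. On the motion of several rigid bodies in an incompressible non-Newtonian fluid. \emph{Nonlinearity}, 21:1349--1366, 2008.

\bibitem{FRZ1} E.~Feireisl, A.~Roy, and A.~Zarnescu. On the motion of a large number of small rigid bodies in a viscous incompressible fluid. arXiv:2209.09284, 2022.

\bibitem{FRZ2} E.~Feireisl, A.~Roy, and A.~Zarnescu. On the effect of a large cloud of rigid particles on the motion of an incompressible non-Newtonian fluid. arXiv:2404.06782, 2024.

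\bibitem{FMR} J.~Frehse, J.~M\'alek, and M.~R\r{u}\v zi\v cka. Large data existence result for unsteady flows of inhomogeneous shear-thickening heat-conducting incompressible fluids. \emph{Comm. Partial Differential Equations}, 35:1891--1919, 2010.

\bibitem{HI} J.~He and D.~Iftimie. On the small rigid body limit in 3D incompressible flows. \emph{J. Lond. Math. Soc.}, 104:668--687, 2021.

\bibitem{Ho} R.~M. H\"ofer. Sedimentation of inertialess particles in Stokes flows. \emph{Comm. Math. Phys.}, 360:55--101, 2018.

\bibitem{LT} C.~Lacave and T.~Takahashi. Small moving rigid body into a viscous incompressible fluid. \emph{Arch. Ration. Mech. Anal.}, 223:1307--1335, 2017.

\bibitem{Li} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, Paris, 1969.

\bibitem{MNRR} J.~M\'alek, J.~Ne\v cas, M.~Rokyta, and M.~R\r{u}\v zi\v cka. \emph{Weak and measure-valued solutions to evolutionary PDEs}. Chapman \& Hall, London, 1996.

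\bibitem{Me} A.~Mecherbet. Sedimentation of particles in Stokes flow. \emph{Kinet. Relat. Models}, 12:995--1044, 2019.

\bibitem{MPP} P.~B. Mucha, J.~Peszek, and M.~Pokorn\'y. Flocking particles in a non-Newtonian shear thickening fluid. \emph{Nonlinearity}, 31:2703--2725, 2018.

\end{thebibliography}
\end{document}
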